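\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Effective models of cyclic covers]{Effective models of cyclic covers of degree $p^n$ and the defect of strong extension}
\author{Claude}
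\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a discrete valuation ring of unequal characteristic containing the $p^n$-th roots of unity. Let $Y$ be the normalization of a normal $R$-scheme $X$ in a $\Z/p^n\Z$-torsor over its generic fiber, and suppose that $Y$ has integral special fiber. Tossici computed the effective model of the action for $n=2$ and $p>2$. We compute it for all $n$ and $p$, and decide when $Y\to X$ is a torsor. At the generic point of the special fiber, the failure to be a torsor is bounded independently of $n$. For curves, the cokernel of the Galois map is killed by $\zeta_p-1$, and this is optimal. For $n=2$ we also determine all degeneration types.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and conventions.} Let $R$ be a discrete valuation ring with fraction field $K$, uniformizer $\pi$, valuation $v$ and residue field $k$ of characteristic $p>0$. Outside \S\ref{s1}, $K$ has characteristic zero, and we put $e=v(p)$ and $\ell=e/(p-1)=v(\zeta_p-1)$.

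Throughout, $G$ is a finite group, $X$ is a noetherian normal integral scheme flat over $R$, $Y_K\to X_K$ is a connected $G$-torsor, and $Y$ is the normalization of $X$ in $Y_K$. \emph{We assume that $Y_k$ is integral.} Let $A\subset B$ be the local rings at the generic points of $X_k$ and $Y_k$. Both are discrete valuation rings with uniformizer $\pi$, and $B$ is free of rank $|G|$ over $A=B^G$. We write $d$ for the valuation of the different of $B/A$, a bar for reduction modulo $\pi$, and $\dist(x,M)=\sup_{a\in M}v(x-a)$. We call $Y$ a \emph{curve} if $B$ is the local ring of a smooth $R$-curve at a generic point of its special fiber.

\medskip

The action of $G$ on $Y_k$ need not be faithful. Romagny's effective model \cite{Ro} is the finite flat model $\cG$ of $G$ that acts faithfully on $Y$. The torsor $Y_K\to X_K$ is called \emph{strongly extendible} if $Y\to X$ is a torsor under some model of $G$, which must then be $\cG$.

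\medskip
\textsc{Question:} \textsl{What is $\cG$, and how far can $Y\to X$ be from a $\cG$-torsor?}
\medskip

The case $G=\Z/p\Z$ is classical. For $G=\Z/p^2\Z$ and $p>2$, Tossici \cite[Theorem 6.2.1]{To} attached four integers $(j,\gamma_1,\gamma_2,\kappa)$ to the cover, computed $\cG$, and showed that strong extension is governed by the equality $\kappa=\gamma_1$. He assumed that $X$ is affine and essentially semireflexive, that $\pi$ lies in its Jacobson radical, and that $\operatorname{Pic}(X_K)$ has no $p$-torsion. His proof rests on the classification of the models of $\Z/p^2\Z$. The cases $p=2$ and $n\ge3$ were left open, as was the list of the quadruples that occur.

Later work treats the existence of effective models \cite{Ro}, the models of $\mu_{p^n}$ \cite{MRT}, products of torsors \cite{SW}, and the conductors of cyclic covers of curves \cite{We}. We know of no computation of $\cG$ for $\Z/p^n\Z$ with $n\geq3$.

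We use traces instead of a classification. Let $D$ be the valuation of the different of $\cG$. The \emph{defect} $d-D$ measures the failure of strong extension: the cokernel of the Galois map $B\otimes_AB\to B\otimes_RR[\cG]$ has annihilator exactly $(\pi^{d-D})$.

\begin{thmintro}
Let $G=\Z/p^n\Z$, with $p$ and $n$ arbitrary, and let $R$ contain the $p^n$-th roots of unity.
\begin{enumerate}
\item The group scheme $\cG$ is given by $n$ triangular equations, whose parameters are computed by traces.
\item The cover $Y\to X$ is a torsor if and only if it is flat and $\sum_g g(b)\otimes g(b')\in\pi^d(B\otimes_RB)$ for all $b,b'\in B$. Flatness may be omitted if $X$ is regular.
\item We have $d-D\le p\,v(p)/(p-1)^2$. If $Y$ is a curve, then $d-D\le v(p)/(p-1)$, and the constant $1/(p-1)$ is optimal.
\end{enumerate}
\end{thmintro}

The bounds in (3) do not depend on $n$, although $d$ can be as large as $nv(p)$. None of the four hypotheses on $X$ listed above is needed. Statement (2) holds for every finite group, and also in equal characteristic.

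In \S\ref{s1} we construct $\cG$ and prove the trace formula and the torsor criterion. The tools come from Hopf--Galois module theory: integrals \cite{CH}, comparison of discriminants \cite{Gr}, and the description of associated orders through $B\otimes_AB$ \cite{Bo}. Section \ref{s2} recalls the case of degree $p$. The main theorem is proved in \S\ref{s3}. In \S\ref{s4} we determine all degeneration types for $n=2$; in \cite[\S7]{To} this was done for $p>2$ and $\kappa=\gamma_1<\ell$.

Two questions remain open. We do not determine the best constant in (3) in higher dimension; ours is within a factor $p/(p-1)$ of it. Nor do we list the degeneration types for $n\ge3$.

\section{Effective models}\label{s1}

In this section $K$ has any characteristic. Let $K^G$ be the algebra of functions on $G$, and $KG$ the dual group algebra. A \emph{model} of $G$ is a finite flat $R$-group scheme $\cH$ with generic fiber $G$. Its algebra $R[\cH]$ is a Hopf order in $K^G$. We define $D(\cH)$ by
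\[
\Big\{\sum_{g\in G}\phi(g):\ \phi\in R[\cH]\Big\}=\pi^{D(\cH)}R .
\]
A model is \emph{effective} if the action of $G$ on $Y$ extends to it and is faithful after every base change.

\begin{lem}\label{trace}
If $\cH$ acts on a flat $R$-algebra $M$, then $\Tr_G(M)\subset\pi^{D(\cH)}M^G$, with equality if $M/M^G$ is an $\cH$-torsor. If $\cH'$ is the closure in $\cH$ of a normal subgroup of $G$, then $D(\cH)=D(\cH')+D(\cH/\cH')$.
\end{lem}

\begin{proof}
The element $\pi^{-D(\cH)}\sum g$ lies in the dual of $R[\cH]$, so it maps $M$ to $M^G$. For a torsor, this map is onto, because it is so after the faithfully flat base change $M^G\to M$. The last claim follows by applying this to $\cH\to\cH/\cH'$.
\end{proof}

Put $\fA=\{x\in KG: xB\subset B\}$. This ring contains $RG$. It is an $R$-lattice, because $\End_A(B)$ is finite over $A$ and $K\cap B=R$. Let $C\subset R^G$ be the dual lattice, and let $C^N$ be the span of the products of $N$ elements of $C$. Note that $1\in C$.

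\begin{defn}
For $N\ge1$, let $d_N$ be the largest integer $m$ such that
\[
\sum_{g\in G}g(b_1)\otimes\dots\otimes g(b_N)\in\pi^mB^{\otimes N}\qquad\text{for all }b_1,\dots,b_N\in B .
\]
The tensor products are over $R$. It suffices to let the $b_s$ run through an $A$-basis of $B$. Clearly $d_1=d$.
\end{defn}

\begin{thm}\label{general}
Let $p^n$ be the exact power of $p$ dividing $|G|$. Let $N\geq|G|$, or let $N\ge\max(n,1)$ if $Y_k$ is geometrically reduced.
\begin{enumerate}
\item There is a unique effective model $\cG$. It acts faithfully on $\Sp B$, and $R[\cG]=C^N$.
\item We have $d=d_1\ge d_2\ge\dots\ge d_N=D$, where $D:=D(\cG)$.
\item The cokernel of the Galois map $B\otimes_AB\to B\otimes_RR[\cG]$ has annihilator $\pi^{d-D}B$.
\item The extension $B/A$ is a torsor under a model of $G$ if and only if $d=D$, if and only if $d_1=d_2$. The cover $Y\to X$ is a torsor if and only if, in addition, it is flat. Flatness may be omitted if $X$ is regular.
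\end{enumerate}
\end{thm}

The existence of $\cG$ is due to Romagny \cite{Ro}, under somewhat different hypotheses. We include a proof because we need the construction.

\begin{proof}
(1) Let $(x_\alpha)$ and $(\phi_\alpha)$ be dual bases of $\fA$ and $C$. Then
\begin{equation}\label{coaction}
g(b)=\sum_\alpha\phi_\alpha(g)\,x_\alpha(b)\qquad(g\in G,\ b\in B).
\end{equation}
Conversely, suppose that $C'$ is a lattice such that all functions $g\mapsto g(b)$ lie in $C'\otimes B$. Then the dual of $C'$ lies in $\fA$, so $C'\supset C$.

Since $\fA$ is a ring, $C$ is a coalgebra. The subalgebra $\Lambda\subset R^G$ generated by $C$ is therefore a bialgebra. It is a Hopf order, the inverse being $g\mapsto g^{|G|-1}$. By \eqref{coaction}, $\cG=\Sp\Lambda$ acts on $\Sp B$. It also acts on $Y$: if $\Sp B'$ is a stable affine open subset meeting $Y_k$, then $B'=B'_K\cap B$.

The inclusion $\fA\to\End_A(B)$ has torsion-free cokernel, so it remains injective after any base change. A point of $\cG$ acting trivially on $\Sp B$ thus agrees with the unit on $C$, hence on $\Lambda$. So $\cG$ is effective. Any other model acting on $Y$ maps to $\cG$. If it is effective, this map is a monomorphism of finite schemes, hence a closed immersion, hence an isomorphism.

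The images of $C\subset C^2\subset\cdots$ in $\Lambda/\pi\Lambda$ increase strictly until they fill this space. Nakayama's lemma gives $C^N=\Lambda$ for $N\ge|G|$.

Now let $Y_k$ be geometrically reduced, and consider points of $\Sp(B/\pi B)$ with values in algebraically closed fields $\Omega\supset k$. Every element of $\cG(\Omega)$ comes from $G$. If it fixes such a point, it is trivial on the field $B/\pi B$, hence trivial. So all stabilizers are infinitesimal. A nonzero element of $\Lie\cG_\Omega$ gives a nonzero derivation of the reduced ring $B\otimes_R\Omega$. After enlarging $\Omega$, there is a point at which this derivation does not vanish. We can therefore choose points one at a time, each lowering the dimension of the Lie algebra of the common stabilizer. Since $\dim\Lie\cG_k\le n$, some $N$-tuple of points has trivial stabilizer. Its orbit map is a closed immersion of $\cG_\Omega$. By \eqref{coaction}, $C^N\otimes\Omega\to\Lambda\otimes\Omega$ is then onto, and so $C^N=\Lambda$.

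(2) For every $m$, formula \eqref{coaction} gives
\[
\sum_g g^{\otimes m}=\sum_{\alpha_1,\dots,\alpha_m}\Big(\sum_g\phi_{\alpha_1}(g)\cdots\phi_{\alpha_m}(g)\Big)\,x_{\alpha_1}\otimes\dots\otimes x_{\alpha_m}.
\]
The $x_\alpha$ are $k$-linearly independent as operators on $B/\pi B$, hence so are their tensor products. Thus $d_m$ is the least valuation of $\sum_g\phi(g)$ for $\phi\in C^m$.

(3) We view $b\otimes b'\in B\otimes_AB$ as the function $g\mapsto b\,g(b')$. The $A$-linear endomorphisms of $B$ are spanned by the maps $x\mapsto\pi^{-d}b\Tr(b'x)$. So a function $u\colon G\to B_K$ lies in $B\otimes_AB$ if and only if $\pi^{-d}\sum u(g)g$ preserves $B$. For $\phi\in K^G$ this reads
\begin{equation}\label{member}
\phi\in B\otimes_AB\iff\sum_g\phi(g)\psi(g)\in\pi^dR\ \text{ for all }\psi\in C .
\end{equation}
As $\Lambda C=\Lambda$, we get $\pi^a\Lambda\subset B\otimes_AB$ exactly when $a+D\ge d$.

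(4) If $d_1=d_2$, then $C\subset B\otimes_AB$ by \eqref{member}. Hence $\Lambda\subset B\otimes_AB$, the Galois map is bijective, and $B/A$ is a $\cG$-torsor. If $B/A$ is an $\cH$-torsor, then $R[\cH]\supset\Lambda$, and Lemma \ref{trace} gives $d=D(\cH)\le D\le d$. Finally $d=D$ implies $d_1=d_2$.

Assume these conditions. If $Y\to X$ is flat, its Galois map is a map of vector bundles of the same rank on $Y$. Its determinant is invertible on $Y_K$ and at the generic point of $Y_k$, hence everywhere. In general this shows that $Y$ is a torsor outside a closed subset of $X$ of codimension at least two. On a regular scheme, torsors under a finite flat group scheme extend across such subsets (Moret-Bailly; see \cite{Ma}). The extension and $Y$ both have reflexive structure sheaves over $X$, so they coincide.
\end{proof}

\begin{rem}\label{powers}
Let $Y$ be of finite type, with $Y_k$ geometrically integral. The diagonal action on $Y^m$ has the same effective model as the action on $Y$, and its invariants $d_1,d_2$ are $d_m,d_{2m}$. So $Y^m\to Y^m/G$ is a $\cG$-torsor at the generic point of the special fiber if and only if $d_m=D$. This always holds for $m=\max(n,1)$.
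\end{rem}

\begin{ex}
Flatness cannot be omitted in general. Let $\zeta\in R$ have order $p$, and let $\Z/p\Z$ act on $Y=\Sp R[u^{\pm1},x,t]$ by $(u,x,t)\mapsto(\zeta u,x,t+xu)$. The quotient $X$ has generic fiber $\Sp K[u^{\pm p},x,xu-(\zeta-1)t]$, over which $Y_K$ is a torsor. Here $d=0$ and $\cG$ is constant, but the points of $Y_k$ with $x=0$ are fixed.

Localizing at one of them shows that the global assertion of the theorem in \cite[\S5]{To} needs a further hypothesis, such as normality of $X_k$. For this reason we attach all invariants to $B/A$.
\end{ex}

\section{Covers of degree $p$}\label{s2}

Let $G=\langle\sigma\rangle$ have order $p^i$, and let $\chi\colon G\to R^*$ be an injective character. For $\lambda\in R$ with $p^{i-1}v(\lambda)\le\ell$, the function $S=(\chi-1)/\lambda$ generates the algebra of a model $G_{\lambda,i}$. Its equation is the monic polynomial $((1+\lambda S)^{p^i}-1)/\lambda^{p^i}$. Computing the derivative gives
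\begin{equation}\label{Dlambda}
D(G_{\lambda,i})=ie-(p^i-1)v(\lambda).
\end{equation}
The models of $\Z/p\Z$ are exactly the $G_{\pi^\kappa,1}$ with $0\le\kappa\le\ell$, and the dual of $R[G_{\pi^\kappa,1}]$ is $R[(\sigma-1)/\pi^{\ell-\kappa}]$; see \cite{TO} and \cite[\S2.1]{To}. The following facts are well known.

\begin{lem}\label{degp}
Let $|G|=p$, and let $y\in B^*$ satisfy $g(y)=\chi(g)y$. Put $\gamma=\dist(y,A)$ and $\beta=\ell-\gamma$.
\begin{enumerate}
\item We have $0\le\gamma\le\ell$ and $y=H(1+\pi^\gamma T)$, with $H\in A^*$ and $B=A[T]$. The extension $B/A$ is a $G_{\pi^\gamma,1}$-torsor, and $d=(p-1)\beta$. Moreover $(1+\pi^\gamma T)^p=1+\pi^{p\gamma}f$ with $f\in A$. If $\beta>0$, then $\bar f=\bar T^p$ is not a $p$-th power in $A/\pi A$.
\item For $x\in B$, we have $v(\sigma x-x)=\beta+\dist(x,A)$.
\item For $m>\beta$ and $x\in B$, we have $\Nm(1+\pi^mx)\equiv1+\pi^m\Tr(x)\bmod\pi^{m+d+1}$.
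\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma\le v(\sigma y-y)=\ell$. Take for $H$ a best approximation of $y$ in $A$, with $H=1$ if $\gamma=0$. Then $\bar T\notin A/\pi A$. Any element with this property generates $B$, since the degree is prime. The formula $g(T)=T+\pi^{-\gamma}(\chi(g)-1)y/H$ now gives (1).

For (2), write $x\notin A$ as $a+\pi^mx'$ with $a\in A$ and $B=A[x']$. Then $\sigma x'-x'$ and $\sigma T-T$ divide each other.

For (3), expand the norm and group the terms into orbits. This gives $1+\pi^m\Tr(x)+\pi^{2m}\Tr(x')+\pi^{pm}\Nm(x)$ for some $x'\in B$. We conclude because $\Tr(B)=\pi^dA$ and $pm>m+d$.
\end{proof}

\section{Strong extension of $\Z/p^n\Z$-torsors}\label{s3}

\subsection{Setup and degeneration types}

From now on $G=\langle\sigma\rangle$ has order $p^n$, and $\zeta\in R$ is a primitive $p^n$-th root of unity. Let $\chi$ be the character with $\chi(\sigma)=\zeta$. Put
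\[
\chi_i=\chi^{p^{n-i}},\qquad\Gamma_i=\langle\sigma^{p^{i-1}}\rangle,\qquad B_i=B^{\Gamma_{i+1}},\qquad E_i=B_i/\pi B_i .
\]
Thus $B_0=A$ and $B_n=B$. By Kummer theory there is $y$ with $g(y)=\chi(g)y$. Multiplying it by a power of $\pi$, we may assume $y\in B^*$. Lemma \ref{degp} gives
\[
y_i:=y^{p^{n-i}}=H_iV_i,\qquad V_i=1+\pi^{\gamma_i}T_i,\qquad H_i\in B_{i-1}^*,\qquad B_i=B_{i-1}[T_i].
\]
The different of $B_i/B_{i-1}$ has valuation $(p-1)\beta_i$, where $\beta_i=\ell-\gamma_i$.

\begin{defn}
Let $N=p^n$, or $N=n$ if $Y_k$ is geometrically reduced. Let $D_i$ be the largest integer such that $\pi^{D_i}$ divides all the tensors
\[
\sum_{g\in\Gamma_i}g(b_1)\otimes\dots\otimes g(b_N),
\]
where the $b_s$ are monomials in $T_1,\dots,T_n$ with exponents less than $p$. Put $D_{n+1}=0$. The \emph{effective thresholds} are
\[
\kappa_i=\ell-\frac{D_i-D_{i+1}}{p-1}\qquad(1\le i\le n).
\]
\end{defn}

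The closure $\cG_i$ of $\Gamma_i$ in $\cG$ acts faithfully, so it is the effective model of $\Gamma_i$. Hence $D_i=D(\cG_i)$ by Theorem \ref{general}. Lemma \ref{trace} and \eqref{Dlambda} then give
\begin{equation}\label{graded}
\cG_i/\cG_{i+1}=G_{\pi^{\kappa_i},1},\qquad d-D=(p-1)\sum_i(\kappa_i-\gamma_i).
\end{equation}
We write $\Lambda=R[\cG]$ and $\Lambda_i=\Lambda^{\Gamma_{i+1}}=R[\cG/\cG_{i+1}]$.

\begin{lem}\label{bound1}
For $x\in B$, we have $v(\sigma^{p^{i-1}}x-x)\ge\beta_i/p^{n-i}$. Moreover
\[
0\le\kappa_i-\gamma_i\le(1-p^{i-n})\beta_i .
\]
In particular $\kappa_n=\gamma_n$.
\end{lem}

\begin{proof}
Put $s=\sigma^{p^{i-1}}$ and $P(Z)=\prod_{h\in\Gamma_{i+1}}(Z-hx)\in B_i[Z]$. Since $s$ is trivial on $B_i/\pi^{\beta_i}B_i$, we have
\[
\prod_{h\in\Gamma_{i+1}}(x-shx)=(sP)(x)\equiv P(x)=0\pmod{\pi^{\beta_i}}.
\]
Each $sh$ generates $\Gamma_i$. So the $p^{n-i}$ factors have the same valuation, which proves the first claim.

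By faithfulness, $s$ is then trivial in $\cG_i(R/\pi^b)$ for $b=\lceil\beta_i/p^{n-i}\rceil$. Its coordinate in $G_{\pi^{\kappa_i},1}$ has valuation $\ell-\kappa_i$, so $\ell-\kappa_i\ge b$. Finally $G_{\pi^{\kappa_i},1}$ acts on $B_i$, so Lemma \ref{trace} gives $\ell-\kappa_i\le\beta_i$.
\end{proof}

\begin{lem}\label{bound2}
Put $m_i=\gamma_i+\dots+\gamma_n$. Suppose that $m_1\le\ell$ and that $p\gamma_{i+1}\le\gamma_i$ for all $i<n$. Then $\kappa_i\le m_i$ for all $i$.

Suppose also that $\gamma_n>0$, $m_1<\ell$, and $\bar y_i\notin E_{i-2}$ for $2\le i\le n$. Then $\Lambda$ is generated by the functions $S_i'=(\chi_i-1)/\pi^{m_i}$, and $\kappa_i=m_i$.
\end{lem}

\begin{proof}
We have $m_{i-1}\ge pm_i$ and
\[
\frac{(1+\pi^{m_i}S_i')^p-1}{\pi^{pm_i}}=\pi^{m_{i-1}-pm_i}S'_{i-1},
\]
with right side $0$ for $i=1$. So $\Lambda'=R[S_1',\dots,S_n']$ is a Hopf order, with basis the monomials having exponents less than $p$. Its successive subquotients are the $G_{\pi^{m_i},1}$.

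Put $M=\Lambda'\otimes B$ and $m_{n+1}=0$, and let $\rho(b)$ be the function $g\mapsto g(b)$. We claim that $\rho(b)\in b+\pi^{m_{i+1}}M$ for $b\in B_i$. This is clear for $i=0$. If it holds for $i-1$, then
\begin{equation}\label{rhoV}
\rho(V_i)=V_i\,\chi_i\,H_i/\rho(H_i)\equiv V_i\pmod{\pi^{m_i}M}.
\end{equation}
Thus $\xi_i=(\rho(T_i)-T_i)/\pi^{m_{i+1}}$ lies in $M$, and the claim follows. Hence $\Lambda\subset\Lambda'$ and $\kappa_i\le m_i$.

Now assume the further hypotheses. For $i\geq 2$ the extension $E_{i-1}/E_{i-2}$ is purely inseparable. Let $\partial=d/d\bar T_{i-1}$ be its derivation, and put $h_i=\partial\bar H_i/\bar H_i\in E_{i-1}$. Since $m_{i-1}>m_i>0$, formula \eqref{rhoV} gives
\[
\xi_1\equiv S_1',\qquad\xi_i\equiv S_i'-h_i\xi_{i-1}\pmod{\pi M}.
\]
We have $h_i\ne0$, because $\bar H_i=\bar y_i\notin E_{i-2}$. Also $h_i\notin E_{i-2}$, since otherwise $0=\partial^p\bar H_i=h_i^p\bar H_i$. By induction, the products $1,\ h_n,\ h_nh_{n-1},\ \dots,\ h_n\cdots h_2$ are linearly independent over $k$.

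The element $\xi_n$ lies in $\Lambda\otimes B$ and reduces to $\sum_i\pm S_i'\otimes h_{i+1}\cdots h_n$. So every $S_i'$ lies in $\Lambda+\pi\Lambda'$, and $\Lambda=\Lambda'$ by Nakayama's lemma.
\end{proof}

We next treat $n=2$, which controls any two consecutive steps of the tower. Put $\kappa=\kappa_1$ and $j=\dist(y,A)$. Thus $j$ is the largest integer $\le\ell/p$ such that $y^{p^2}$ is congruent to a $p^2$-th power modulo $\pi^{p^2j}A$. For $p>2$, the quadruple $(j,\gamma_1,\gamma_2,\kappa)$ is the \emph{degeneration type} of $B/A$ in the sense of \cite{To}. We use this name for all $p$, and abbreviate
\[
\beta=\ell-\gamma_1,\qquad\eps=\kappa-\gamma_1,\qquad\tau=\gamma_2+\beta/p,\qquad m=\gamma_2-\eps+\beta .
\]

\begin{lem}\label{ntwo}
Let $n=2$ and $c=\sigma(H_2)/H_2\in B_1^*$. Then
\begin{equation}\label{cformulas}
\min\{v(c-1),\gamma_2+\beta\}=j+\beta,\qquad\min\{\dist(c,R),\gamma_2+\beta\}=m,\qquad v(c-\zeta)\ge\tau .
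\end{equation}
The degeneration type satisfies
\begin{enumerate}
\item[(a)] $0\le\eps\le(1-1/p)\beta$;
\item[(b)] $j\le\gamma_2-\eps\le pj$;
\item[(c)] either $j+\beta=\ell/p$, or $\tau\le\min\{j+\beta,\ell/p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $1,T_2$ are part of a $B_1$-basis of $B$, so $j=\min\{\dist(H_2,A),\gamma_2\}$. Lemma \ref{degp}(2) gives the first formula.

Put $w=\zeta/c=\sigma(V_2)/V_2$ and $s=(w-1)/\pi^{\gamma_2}$. Then $\sigma T_2=T_2+sV_2$, so Lemma \ref{bound1} gives the third formula. It also gives (a).

For the second formula, let $b\geq0$. We have $b\le\ell-\kappa$ if and only if $\sigma$ lies in $\cG_2(R/\pi^b)$. By faithfulness, this means that $\sigma$ acts on $B/\pi^bB$ as some point $s_0\in G_{\pi^{\gamma_2},1}(R/\pi^b)$ does. Such a point fixes $B_1$ and sends $T_2$ to $T_2+s_0V_2$. So the condition is that $b\le\beta$ and that $s$ is congruent modulo $\pi^b$ to some $s_0\in R$. Indeed, such an $s_0$ automatically satisfies the equation of $G_{\pi^{\gamma_2},1}$: writing $V_2^p=1+\pi^{p\gamma_2}f_2$, we have
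\begin{equation}\label{wp}
(w^p-1)/\pi^{p\gamma_2}=(\sigma f_2-f_2)/V_2^p\in\pi^\beta B_1 .
\end{equation}
Thus $\ell-\kappa=\min\{\beta,\dist(w,R)-\gamma_2\}$, and $\dist(w,R)=\dist(c,R)$. This is the second formula.

To prove (c), recall that $v(\zeta-1)=\ell/p$. If $j<\gamma_2$ and $j+\beta\ne\ell/p$, then $\min\{j+\beta,\ell/p\}=v(c-\zeta)\ge\tau$. If $j=\gamma_2$, then $v(c-1)\ge j+\beta\ge\tau$, and hence also $\ell/p\ge\tau$.

The inequality $j\le\gamma_2-\eps$ holds because $\dist(c,R)\ge v(c-1)$. If it is an equality, (b) is proved. Suppose that it is strict. Then $j+\beta<\ell$ by (c), and $m>\beta$. Write $c=c_0(1+\pi^mx)$ with $c_0\in R$ and $x\in B_1$, so that $v(c_0-1)=j+\beta$. Since $\Nm(c)=1$, Lemma \ref{degp}(3) gives
\[
p(j+\beta)=v(c_0^p-1)\ge m+(p-1)\beta=\gamma_2-\eps+p\beta .\qedhere
\]
\end{proof}

Put $q=p-1+1/p$. The next corollary is Hyodo's inequality \cite[Lemma 4.1]{Hy}. It shows that the case $\gamma_1<\gamma_2$, left open in \cite[\S6.2]{To}, does not occur.

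\begin{cor}\label{hyodo}
Let $n$ be arbitrary and $i<n$. If $\beta_i\le\ell/p$, then $\beta_{i+1}\ge q\beta_i$. If $\beta_i>\ell/p$, then $p\gamma_{i+1}\le\gamma_i$. In particular $\beta_{i+1}\ge\beta_i$.
\end{cor}

\begin{proof}
We may assume $n=2$ and $i=1$. The first alternative of (c) forces $\beta\le\ell/p$, and gives $\gamma_2\le pj+\eps\le\ell-q\beta$. The second gives $p\gamma_2\le\gamma_1$. When $\beta\le\ell/p$, this also implies $\beta_2\ge(p-1)\ell/p+\beta/p\ge q\beta$.
\end{proof}

\subsection{The main theorem}

The triangular shape of the equations below is the usual one for these group schemes; compare \cite{Gr,To,MRT}. The theorem computes their parameters from the cover.

\begin{thm}\label{main}
Let $G=\Z/p^n\Z$, with $p$ and $n$ arbitrary, and let $R$ contain a primitive $p^n$-th root of unity.
\begin{enumerate}
\item For each $i$ there is $\phi_i\in C^N$ with $\sum_{h\in\Gamma_i}\phi_i(gh)=\pi^{D_i}$ for all $g\in G$. Put
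\[
F_i(g)=\pi^{-D_i}\sum_{h\in\Gamma_i}\phi_i(gh)\chi_i(gh),\qquad S_i=\frac{\chi_i-F_i}{\pi^{\kappa_i}} .
\]
Then $\Lambda_0=R$, $\Lambda_n=R[\cG]$, $F_i\in\Lambda_{i-1}$, and
\[
\Lambda_i=\Lambda_{i-1}[S_i]\Big/\left(\frac{(F_i+\pi^{\kappa_i}S_i)^p-\chi_{i-1}}{\pi^{p\kappa_i}}\right).
\]
The group law is the one for which the $\chi_i=F_i+\pi^{\kappa_i}S_i$ are characters.
\item We have $0\le\kappa_i-\gamma_i\le(1-p^{i-n})(\ell-\gamma_i)$. The cover $Y\to X$ is a torsor if and only if it is flat and $\kappa_i=\gamma_i$ for all $i$. Flatness may be omitted if $X$ is regular.
\item We have $d-D\le p\,v(p)/(p-1)^2$.
\item If $Y$ is a curve, then $d-D\le v(p)/(p-1)$. Equivalently, $\zeta_p-1$ kills the cokernel of the Galois map of $B/A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\chi\in C$, because $g(y)=\chi(g)y$ and $y$ is a unit. Lemma \ref{trace}, applied to the torsor $\cG\to\cG/\cG_i$, gives the existence of $\phi_i$ and shows that $F_i\in\Lambda_{i-1}$. Moreover
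\[
F_i(g)-\chi_i(g)=\chi_i(g)\,\pi^{-D_i}\sum_{h\in\Gamma_i}\phi_i(gh)(\chi_i(h)-1).
\]
By \eqref{graded}, the summand lies in $\pi^{\kappa_i}\Lambda\otimes R[\cG_i]$ as a function of $(g,h)$. Hence $S_i\in\Lambda_i$.

The extension $\Lambda_i/\Lambda_{i-1}$ is a $G_{\pi^{\kappa_i},1}$-torsor. If $S$ is the coordinate of this group scheme, the coaction sends $S_i$ to $S_i+\chi_iS$, and $\chi_i$ is a unit. So $1,S_i,\dots,S_i^{p-1}$ becomes a basis after the faithfully flat base change $\Lambda_{i-1}\to\Lambda_i$. It is therefore a basis of $\Lambda_i$ over $\Lambda_{i-1}$.

The displayed polynomial is monic of degree $p$, and it vanishes at $S_i$ because $\chi_i^p=\chi_{i-1}$. Its nonconstant coefficients lie in $\Lambda_{i-1}$, as $\kappa_i\le\ell$. Hence so does its constant term.

(2) Combine Lemma \ref{bound1}, formula \eqref{graded} and Theorem \ref{general}(4).

(3) Let $r$ be the least index with $\beta_r>\ell/p$, or $r=n$ if there is none. By Corollary \ref{hyodo},
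\begin{equation}\label{top}
\sum_{i<r}(\kappa_i-\gamma_i)\le\sum_{i<r}\beta_i\le\frac{\beta_r}{q-1}=\frac{p\,\beta_r}{(p-1)^2}.
\end{equation}
If $r<n$, the same corollary gives $p\gamma_{i+1}\le\gamma_i$ for $r\le i<n$. Then $\gamma_r+\dots+\gamma_n\le p\gamma_r/(p-1)<\ell$, so Lemma \ref{bound2} applies to $B/B_{r-1}$. It gives
\[
\sum_{i\ge r}(\kappa_i-\gamma_i)\le\sum_{i>r}(i-r)\gamma_i\le\gamma_r\sum_{s\ge1}\frac{s}{p^s}=\frac{p\,\gamma_r}{(p-1)^2}.
\]
This bound is trivial if $r=n$. Add the two estimates, and use $\beta_r+\gamma_r=\ell$ and \eqref{graded}.

(4) If $\beta_n\le\ell/p$, then $r=n$, and \eqref{top} gives $d-D\le\ell/(p-1)\le\ell$. So assume $\beta_n>\ell/p$, that is, $(p-1)\beta_n>\gamma_n$. We will express the elements of $B$ as bounded power series in $y$ on a disc containing many conjugates of $y$. The estimate behind this is the one in the $p$-adic Rolle theorem.

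\emph{Step 1: the radius of the disc.} Every $B_i$ is the local ring of a smooth $R$-curve. Choose $t\in A$ such that $A$ is essentially \'etale over $R[t]$. The module $\Omega_{B/R}$ is free of rank one, and $dT_n$ generates it. In this module, $dt$ has valuation $d$, and $dH_n$ has valuation at least $(p-1)\beta_n$. Therefore
\[
\frac{dy}{y}=\frac{dH_n}{H_n}+\pi^{\gamma_n}\frac{dT_n}{V_n}
\]
has valuation $\gamma_n$. Put $f=y^{p^n}\in A^*$ and $f'=df/dt$. Then
\[
\nu:=v(f'/f)=ne+\gamma_n-d\ge0 .
\]
Since also $d>\gamma_n$, the integer $i=\lceil(d-\gamma_n)/e\rceil$ lies between $1$ and $n$.

Adjoin a $p^i$-th root of the uniformizer to $R$, keeping the normalization of $v$ and the symbol $\pi$. This preserves the hypotheses and the numbers $d$ and $D$. We can then choose $\lambda\in R$ with
\[
p^iv(\lambda)=\ell+ie-(d-\gamma_n).
\]
This number lies in $[\ell,p\ell)$. Hence $p^sv(\lambda)-se$ is smallest at $s=i$, where it equals $\nu+\ell-ne$. With $\varpi=\zeta_p-1$, it follows that
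\[
W(S):=\frac{p^n\log(1+\lambda S)}{\pi^\nu\varpi}\in S\,R[[S]].
\]

\emph{Step 2: the power series.} Let $\Theta\colon A\to A[[Z]]$ be the Taylor expansion, with $\Theta(t)=t+Z$. The series $u(Z)=\log(\Theta(f)/f)$ has derivative $\Theta(f'/f)\in\pi^\nu A[[Z]]^*$. Since $\varpi^{s-1}/s\in R$ for all $s\ge1$, the series $u(\varpi Z)/(\pi^\nu\varpi)$ lies in $ZA[[Z]]$. Its linear coefficient is a unit, so it has a compositional inverse $\psi\in ZA[[Z]]$.

Substituting $Z=\varpi\psi(W(S))$ in $\Theta$ gives an $R$-algebra map $\Phi\colon A\to A[[S]]$ with $\Phi(f)=f(1+\lambda S)^{p^n}$. Extend it to $A[y]$ by $\Phi(y)=y(1+\lambda S)$. Since $B[[S]]$ is normal, it extends further to $\Phi\colon B\to B[[S]]$.

\emph{Step 3: evaluation.} Let $G'\subset G$ be the subgroup of order $p^i$. For $g\in G'$, the element $s_g=(\chi(g)-1)/\lambda$ has positive valuation, because $v(\lambda)<\ell/p^{i-1}$. Also $W(s_g)=0$, because $\chi(g)$ is a root of unity. So $b\mapsto\Phi(b)(s_g)$ is an $A$-algebra map $B\to\widehat B$ sending $y$ to $\chi(g)y$. It is therefore $g$.

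Thus all the functions $g\mapsto g(b)$ on $G'$ lie in $R[G_{\lambda,i}]\otimes\widehat B$. As in the proof of Theorem \ref{general}(1), the effective model $\cG'$ of $G'$ satisfies $R[\cG']\subset R[G_{\lambda,i}]$. Restricting to the subgroup of order $p$ gives $\gamma_n\le v(\lambda)$. By Lemma \ref{trace} and \eqref{Dlambda},
\[
D\ge D(\cG')\ge ie-(p^i-1)v(\lambda)=d-\ell+v(\lambda)-\gamma_n\ge d-\ell .\qedhere
\]
\end{proof}

\begin{rem}
In (1), any $F_i\in\Lambda_{i-1}$ congruent to $\chi_i$ modulo $\pi^{\kappa_i}\Lambda$ may be used. For $n=2$ this gives a closed form, valid also for $p=2$. By \eqref{cformulas},
\[
\kappa=\max\{\gamma_1,\ \ell+\gamma_2-\dist(c,R)\}.
\]
Choose $c_0\in R$ with $v(c-c_0)\ge m$. We may take $F_1=1$, and for $F_2$ the function on $G/\Gamma_2$ with $F_2(\sigma^a)=c_0^a$ for $0\le a<p$. Indeed, induction on $a$ gives
\[
(\sigma-1)^aH_2\equiv(c_0-1)^aH_2\pmod{\pi^{\gamma_2+a(\ell-\kappa)}}.
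\]
By the description of the dual of $\Lambda_1$ in \S\ref{s2}, $F_2$ is congruent to $g\mapsto g(H_2)/H_2$ modulo $\pi^{\gamma_2}\Lambda_1\otimes B$. The latter function is congruent to $\chi$ modulo $\pi^{\gamma_2}\Lambda\otimes B$, since $y=H_2(1+\pi^{\gamma_2}T_2)$.
\end{rem}

\begin{ex}[Optimality]\label{sharp}
Let $\mu\in R$ satisfy $0<p^nv(\mu)<e$. Let $O$ be the henselization of $R[x]_{(\pi)}$, and put $y=x^p+\mu x$. For $1\ne g\in G$, consider the equation $z^p+\mu z=\chi(g)y$. We have
\[
v(\chi(g)-1)\ge\frac{\ell}{p^{n-1}}>\frac{p\,v(\mu)}{p-1}.
\]
So after the substitution $z=x+(\chi(g)-1)z'/\mu$ and division by $\chi(g)-1$, the equation reduces to $z'=\bar y$ modulo $\pi$. By Hensel's lemma it has a solution $x_g\in O$ with $v(x_g-x)=v(\chi(g)-1)-v(\mu)$.

The polynomial $z^p+\mu z$ is injective on the set $v(z-x)>v(\mu)/(p-1)$, which contains the $x_g$. Hence $g(x)=x_g$ defines an action of $G$ on $O$. Let $B$ be the intersection of $O$ with the field generated over $K(x)$ by the $x_g$. It is $G$-stable and essentially \'etale over $R[x]$, so $Y=\Sp B$ is a curve.

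The action on the residue field $k(x)$ is trivial. Thus $E_i=k(x^{p^{n-i}})$ and $B=A[x]$. Computing the differents from the $v(x_g-x)$ gives $\gamma_i=p^{n-i}v(\mu)$. Also $\bar y_i=x^{p^{n-i+1}}\notin E_{i-2}$. Lemma \ref{bound2} now yields
\[
\kappa_i=\frac{p^{n-i+1}-1}{p-1}\,v(\mu),\qquad d-D=\Big(\frac{p^n-1}{p-1}-n\Big)v(\mu).
\]
Letting $R$ vary, we can make $p^nv(\mu)/e$ tend to $1$, and then $n$ tend to infinity. The ratio $(d-D)/v(p)$ tends to $1/(p-1)$. So the constant in Theorem \ref{main}(4) is optimal.

For fixed $n$, the upper bound for $\kappa_1-\gamma_1$ in Theorem \ref{main}(2) is attained in the same limit. Finally, the equations in the proof of Lemma \ref{bound2} show that $\dim\Lie\cG_k=n$. A smooth scheme of dimension less than $n$ cannot carry a free action of $\cG_k$. By Remark \ref{powers}, $d_{n-1}>D$ for $n\geq2$. So the exponent $N=n$ in Theorem \ref{general} is optimal too.
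\end{ex}

\section{Realization of degeneration types}\label{s4}

Let $n=2$, with $p$ arbitrary. We keep the abbreviations $\beta,\eps,\tau,m$, and put $E=A/\pi A$. Conditions (a)--(c) of Lemma \ref{ntwo} hold for every cover of every $X$. We show that they are the only restrictions in general, and that there is one more in dimension one.

\begin{thm}\label{realization}
Let $A$ be a discrete valuation ring containing $R$, with uniformizer $\pi$. Suppose that $E\ne k$, that $E$ is imperfect, and that $E$ has a cyclic extension of degree $p$. (This holds for every function field of positive dimension over $k$.) Let $X=\Sp A$.
\begin{enumerate}
\item If $[E:E^p]>p$, the degeneration types of the $\Z/p^2\Z$-covers of $X$ with integral special fiber are exactly the elements of $\N^4$ satisfying \textup{(a)}, \textup{(b)} and \textup{(c)}.
\item If $[E:E^p]=p$ and $k\ne\mathbb F_2$, they are exactly those satisfying \textup{(a)}, \textup{(b)}, \textup{(c)} and
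\begin{enumerate}
\item[(d)] if $\beta>0$, then $\tau$ is an integer and $\tau\ge\min\{j+\beta,\ell/p\}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
As in the proof of Corollary \ref{hyodo}, conditions (a)--(c) imply that $\tau\le\ell/p$ or $\tau\le\ell-(p-1)\beta$. So $\tau\le\ell$, with equality only if $\beta=0$. They also imply $j+\beta\le\ell$, $\tau\le m$ and $j+\beta\le m$. We say that we are in the \emph{special case} if $[E:E^p]=p$ and $\beta>0$.

\emph{Necessity of} (d). In the special case $E_1^p=E$ and $\gamma_2<\ell$. So $\bar f_2\notin E$ by Lemma \ref{degp}(1). By \eqref{wp} and Lemma \ref{degp}(2), we get $v(w^p-1)=p\gamma_2+\beta=p\tau<p\ell$. Hence $\tau=v(w-1)=v(c-\zeta)$. This is an integer, and it is at least $\min\{v(c-1),\ell/p\}\geq\min\{j+\beta,\ell/p\}$.

\emph{Sufficiency.} Fix a quadruple satisfying the conditions. The hypotheses on $E$ provide an extension $B_1=A[T_1]$ with invariant $\gamma_1$, where $z=1+\pi^{\gamma_1}T_1$ satisfies $z^p\in A^*$. Let $\sigma$ be its automorphism with $\sigma z=\zeta^pz$.

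\emph{Step 1.} We find $H\in B_1^*$ such that $c=\sigma(H)/H$ satisfies \eqref{cformulas}, with $v(c-\zeta)=\tau$ in the special case. We use the following observation. If $c=c_0(1+\pi^mx)$ with $c_0\in R^*$ and $\bar x\notin k$, then
\begin{equation}\label{generic}
v(c-a)=\min\{v(c_0-a),m\}\qquad\text{for all }a\in R .
\end{equation}

Suppose first that $\gamma_2=\eps=0$. Then $j=0$, and we take $H=1$. In the special case, (d) forces $\beta=\ell$, so $v(c-\zeta)=\ell/p=\tau$.

Suppose next that $\gamma_2=\eps>0$. Then $j=0$, $m=\beta>0$, and $\gamma_1>0$ by (c). Take $H=T_1$. Then $c=1+\pi^\beta x$ with $\bar x\in k^*\bar T_1^{-1}$, so \eqref{generic} applies with $c_0=1$. It gives the first two formulas of \eqref{cformulas}, and $v(c-\zeta)=\min\{\beta,\ell/p\}$. This is at least $\tau$ by (a) and (c), and equals $\tau$ in the special case by (d).

Suppose finally that $\gamma_2>\eps$. Then $m>\beta$ and $j>0$. Choose $c_0\in R^*$ as follows.
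\begin{itemize}
\item If $j+\beta\ne\ell/p$, take $c_0=1+\pi^{j+\beta}$.
\item If $j+\beta=\ell/p$, outside the special case, take $c_0=\zeta$.
\item If $j+\beta=\ell/p$, in the special case, take $c_0=\zeta+u\pi^\tau$, with $u\in R^*$ such that $v(c_0-1)=\ell/p$. This is possible by (d), since $k\ne\mathbb F_2$.
\end{itemize}
In each case $v(c_0-1)=j+\beta$ and $v(c_0-\zeta)\ge\tau$, with equality in the special case. By (b),
\[
v(c_0^p-1)\ge p(j+\beta)\ge m+(p-1)\beta .
\]
By Lemma \ref{degp}(3) and successive approximation, the equation $\Nm(1+\pi^mx)=c_0^{-p}$ has a solution $x\in\widehat B_1$. The residue $\bar x$ is subject only to one $E$-linear equation, given by the reduction of $\pi^{-(p-1)\beta}\Tr$. Its solutions form an affine $E$-space of dimension $p-1$. Since $E\ne k$, we can take $\bar x\notin k$.

Then $c=c_0(1+\pi^mx)$ has norm one, and has the required properties by \eqref{generic}. By Hilbert's Theorem 90, $c=\sigma(H)/H$ for some $H$, which we can scale to be a unit of $\widehat B_1$. The required properties are open conditions, so we may replace $H$ by a close element of $B_1^*$.

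\emph{Step 2.} The automorphism $\sigma$ multiplies $zH^{-p}$ by $(\zeta/c)^p$. Since $\tau\le\ell$, we have $v((\zeta/c)^p-1)\ge p\tau$, with equality in the special case. By Lemma \ref{degp}(2), $\dist(zH^{-p},A)\ge p\gamma_2$. So there are $a\in A^*$ and $f_2\in B_1$ with
\[
azH^{-p}=1+\pi^{p\gamma_2}f_2 .
\]
We can arrange that $\bar f_2\notin E_1^p$. In the special case this is automatic, since the distance is exactly $p\gamma_2$, and so $\bar f_2\notin E$. Otherwise $E\not\subset E_1^p$, and we multiply $a$, if necessary, by a unit $1+\pi^{p\gamma_2}a'$ with $a'\in A$ and $\bar a'\notin E_1^p$.

Adjoin $y$ with $y^p=az$. We obtain a cyclic extension of degree $p^2$ of the fraction field of $A$, with $\sigma y=\zeta y$. Put $T_2=(y/H-1)/\pi^{\gamma_2}$ and $B=B_1[T_2]$. If $\gamma_2<\ell$, then $B/\pi B=E_1(\bar f_2^{1/p})$ is a field. If $\gamma_2=\ell$, then $\beta=0$ and $B/A$ is \'etale. Its decomposition group maps onto $G/\Gamma_2$, so it is all of $G$, and $B/\pi B$ is again a field.

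Thus $B$ is the normalization of $A$, its special fiber is integral, its invariants $\gamma_1,\gamma_2$ are the prescribed ones, and we may take $H_2=H$. By \eqref{cformulas}, $j$ and $\kappa$ have the prescribed values too.
\end{proof}

\end{document}
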